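# Graph burning is harder to approximate than k-center

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, unless P = NP, the burning number has no polynomial-time 2-approximation, even on connected unweighted graphs. We also give a deterministic 2.21-approximation. The best previous bounds for unweighted graphs were 5/3 and 2.314. The hardness method also answers a question of Blauth and Prüßner: Smooth Non-Uniform $k$-Center has no $(1+\varepsilon,2+\varepsilon)$-approximation for small $\varepsilon$, unless P = NP.

## 1. Introduction

Write $B(v,r)$ for the closed ball of radius $r$ about $v$. The *burning number* $b(G)$ is the least $k$ such that the vertices of $G$ can be covered by balls of radii $0,1,\dots,k-1$.

### Previous results

A 3-approximation for $b(G)$ was given by Bessy et al. [2] and by Bonato and Kamali [4]. Martinsson [12] and, independently, Lieskovský, Sgall and Feldmann [11] gave a randomized algorithm with ratio $2/(1-e^{-2})+\varepsilon<2.314$. Lieskovský [10] achieved 2.314 deterministically, allowing arbitrary edge lengths.

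Every ratio below $5/3$ is NP-hard for unweighted graphs [12], and every ratio below 2 is NP-hard when edge lengths are allowed [11]. Martinsson asks for the best achievable ratio. The natural candidate is 2, which is the exact threshold for the closely related $k$-center problem (see [9]).

### New results

We rule out this candidate and improve the upper bound.

**Theorem 1.** It is NP-hard to approximate $b(G)$ within a factor $2+10^{-6}$, even for connected unweighted graphs.

**Theorem 2.** There is a deterministic polynomial-time 2.21-approximation algorithm for graph burning, even with arbitrary edge lengths.

The exact threshold between these two constants remains open.

Our third result concerns *Non-Uniform $k$-Center* [5]. An instance consists of a finite metric space, radii $r_1\ge r_2\ge\dots\ge0$ and budgets $k_1,k_2,\dots$. Let $\lambda^*$ be the least $\lambda$ for which the space can be covered using, for each level $i$, at most $k_i$ balls of radius $\lambda r_i$. In the *smooth* version, an $(\alpha,\beta)$-approximation finds a cover in which level-$i$ balls have radius $\beta\lambda^*r_i$, and at most $\alpha(k_1+\dots+k_i)$ balls come from the first $i$ levels, for every $i$.

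Blauth and Prüßner [3] give a randomized $(1+\varepsilon,8+\varepsilon)$-approximation and an $(O_\varepsilon(1),2+\varepsilon)$-approximation. They ask whether $(1+\varepsilon,2+\varepsilon)$ is achievable.

**Theorem 3.** Let $Q\ge2$ be an integer, $\alpha<Q$ and $\beta<2(3/2)^{1/Q}$. Unless P = NP, Smooth Non-Uniform $k$-Center has no polynomial-time $(\alpha,\beta)$-approximation. In particular, this holds whenever $\alpha<2$ and $\beta<\sqrt6$.

Thus $\beta\ge2+\Omega(1/\alpha)$ is necessary, while the algorithms of [3] achieve $\beta=2+O(\log\alpha/\alpha)$ for large $\alpha$. Theorems 1 and 3 also exclude randomized algorithms, unless NP ⊆ BPP.

### Method

We start from the idea behind Norin and Turcotte's proof that $b(G)\le(1+o(1))\sqrt n$ for connected graphs [13]. They replace a burning sequence by a random cover and track its *radius profile*, the expected number of balls of each radius. A construction with a non-uniform profile is complemented by others, so that the total profile is uniform. The result is then rounded to a true cover.

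We apply this scheme to a fractional cover computed by linear programming. A random partial cover uses $3/5$ of the radii in $[k,2k]$ and thins the fractional cover. A rounding criterion, Lemma 4, then finishes with the complementary radii. The criterion depends only on the two radius profiles.

The lower bounds come from building instances on which this criterion fails and no other rounding can succeed. The new tools for this are a multi-budget hardness result for hypergraph vertex cover (Lemma 5) and a discrete simplex gadget (Lemma 7). A different gadget was used in [9] to prove lower bounds approaching 2 for unweighted $k$-center with additive error.

## 2. The algorithm

A *fractional cover* of a vertex set $U$ is a finitely supported family of weights $y(v,r)\ge0$ such that
$$\sum_{(v,r):\,u\in B(v,r)}y(v,r)\ge1\qquad\text{for all }u\in U.$$
For a finite set $R$ of radii, put $N_R(t)=|\{\rho\in R:\rho\ge t\}|$ and
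$$\Phi(y,R)=\sum_{v,r}\frac{y(v,r)}{N_R(2r)+1}.$$
These coefficients are suggested by the waiting times in the randomized greedy algorithm of [11, 12].

**Lemma 4.** If $y$ is a fractional cover of $U$ and $\Phi(y,R)<1$, then one can cover $U$ in polynomial time by balls with distinct radii from $R$.

*Proof.* We use induction on $s=|R|$. Assume $U\neq\emptyset$ and fix $u\in U$. If $s=0$, then $\Phi(y,R)$ is the total weight of $y$, which is at least 1. So $s\ge1$.

For $\rho\in R$, obtain $y_\rho$ from $y$ by deleting all pairs $(v,r)$ with $u\in B(v,r)$ and $2r\le\rho$. Every deleted ball lies inside $B(u,\rho)$. Hence $y_\rho$ is a fractional cover of $U\setminus B(u,\rho)$.

Consider the coefficient of $y(v,r)$ in $\sum_{\rho\in R}\Phi(y_\rho,R\setminus\{\rho\})$, and write $N=N_R(2r)$. The radii $\rho<2r$ contribute
$$\frac{s-N}{N+1}=\frac{s+1}{N+1}-1.$$
The $N$ radii $\rho\ge2r$, if there are any, contribute at most $1/N$ each. They contribute nothing if $u\in B(v,r)$. The balls containing $u$ have total weight at least 1, so
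$$\sum_{\rho\in R}\Phi(y_\rho,R\setminus\{\rho\})\le(s+1)\Phi(y,R)-1<s.$$
Some $\rho$ therefore has $\Phi(y_\rho,R\setminus\{\rho\})<1$. Find it by trying every radius, take $B(u,\rho)$, and recurse. ∎

### Proof of Theorem 2

Let LP$(k)$ ask for a fractional cover $y$ of $V(G)$, supported on the radii $0,\dots,k-1$, with the uniform profile
$$\sum_v y(v,r)=1\qquad(0\le r<k).$$
This linear program is feasible whenever $k\ge b(G)$.

**Dividing the radii.** Let $k$ be a large multiple of 5 and put $g=\lfloor2.21(k-4)\rfloor$. For each $0\le j<k/5$, reserve the three radii
$$k+5j+3,\qquad k+5j+4,\qquad k+5j+5.$$
These are at most $2k$. Let $R$ consist of the unreserved radii in $\{0,\dots,g-1\}$. Uniformly for $0\le t\le2k$, we have $N_R(t)=k\,\nu(t/k)+O(1)$, where
$$\nu(x)=\begin{cases}1.61-x,&0\le x\le1,\\ 0.21+0.4(2-x),&1\le x\le2.\end{cases}$$
As $k\to\infty$, it follows that
$$\sum_{r=0}^{k-1}\frac1{N_R(2r)+1}\longrightarrow\frac12\int_0^2\frac{dx}{\nu(x)}=\frac12\ln\frac{161}{61}+\frac54\ln\frac{61}{21}<1.819.$$
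Since $e^{3/5}>1.822$, there is an absolute constant $k_0$ such that, for all multiples $k\ge k_0$ of 5, we have $g>2k$ and
$$e^{-3/5}\sum_{r=0}^{k-1}\frac1{N_R(2r)+1}<1.\tag{1}$$

If $b(G)\le k_0$, exhaustive search finds an optimal cover in polynomial time. Otherwise, let $k\ge k_0$ be the least multiple of 5 for which LP$(k)$ is feasible, and let $y$ be a solution. Then $k\le b(G)+4$, so $g\le2.21\,b(G)$. We cover $G$ using distinct radii below $g$.

**First phase.** For each $j$, sample three pairs $(w,s)$ with $5j\le s\le5j+4$, choosing $(w,s)$ with probability $y(w,s)/5$. All samples are independent. Place balls with the three radii reserved for $j$ at the three sampled vertices. The ball placed for $(w,s)$ has radius at least $s+k-1$.

Call a vertex $v$ *hit* if $v\in B(w,s)$ for some sampled pair. If $v$ is hit, then $B(v,k-1)$ is entirely covered. Obtain $y'$ from $y$ by deleting all pairs $(v,r)$ with $v$ hit. Then $y'$ is a fractional cover of the vertices that remain uncovered.

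Let $m_j(v)$ be the $y$-weight of the balls that contain $v$ and have radius in $[5j,5j+4]$. Since $\sum_jm_j(v)\ge1$,
$$\Pr[v\text{ is not hit}]=\prod_j\bigl(1-m_j(v)/5\bigr)^3\le e^{-3/5}.$$
By (1), $\mathbb E\,\Phi(y',R)<1$. The same product formula computes this expectation after any number of samples have been fixed. The method of conditional expectations therefore finds, deterministically, samples with $\Phi(y',R)<1$.

**Second phase.** Apply Lemma 4 to $y'$ and $R$. ∎

## 3. Hypergraph vertex cover with several budgets

The *density* of a subset of a finite set is its relative size. We use the following theorem. Its gap form and its unweighted version are both stated in the introduction of [6].

**Theorem A** (Dinur, Guruswami, Khot and Regev [6]). For every integer $q\ge3$ and every $\delta>0$, there is a polynomial-time map from SAT formulas $\varphi$ to hypergraphs, with nonempty edges of size at most $q$, such that:

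- if $\varphi$ is satisfiable, some vertex set of density at most $1/(q-1)+\delta$ meets every edge;
- otherwise, every vertex set of density at least $\delta$ contains an edge.

We need a version with $Q$ vertex classes in which, in the unsatisfiable case, every vertex cover contains almost all of some class.

**Lemma 5.** Fix integers $Q\ge2$ and $K_0$, and $0<\varepsilon<1$. There is an integer $K\ge K_0$ with the following property. From a formula $\varphi$ one can compute, in polynomial time, a polynomially bounded positive integer $w$. Given disjoint sets $P_1,\dots,P_Q$ whose sizes $n_i$ are positive multiples of $w$, one can then construct, in time polynomial in $|\varphi|+\sum n_i$, a family $\mathcal E$ of nonempty subsets of $P=\bigcup P_i$ such that:

1. $|E\cap P_i|\le K$ for all $E\in\mathcal E$ and all $i$.
2. If $\varphi$ is satisfiable, there are sets $C_i\subseteq P_i$ with $|C_i|\le(1+\varepsilon)n_i/(QK)$ whose union meets every $E\in\mathcal E$.
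3. If $\varphi$ is unsatisfiable and $T_i\subseteq P_i$ has density at least $\varepsilon$ for every $i$, then $\bigcup T_i$ contains a member of $\mathcal E$.

*Proof.* Choose $M\ge2$ with $(1-\frac1{2Q})^M<\varepsilon/2$. Choose a multiple $q\ge3$ of $Q$ so large that
$$K:=q^M/Q\ge K_0\qquad\text{and}\qquad\bigl(q/(q-2)\bigr)^M\le1+\varepsilon.$$
Apply Theorem A with
$$\delta=\min\Bigl\{\frac{\varepsilon}{2M^2},\ \frac1{q-2}-\frac1{q-1}\Bigr\},$$
obtaining a hypergraph $H$ on a vertex set $V$. Put $w=|V|^M$, and fix maps $\pi_i:P_i\to V^M$ with all fibres of size $n_i/w$.

**Trees.** We define certain subsets of $V^j$, called *$j$-trees*. The only 0-tree is the one-point set $V^0$. For $j\ge1$, a $j$-tree is a set
$$\bigcup_{v\in f}\{v\}\times F_v,$$
where $f$ is an edge of $H$ and each $F_v$ is a $(j-1)$-tree. A $j$-tree is nonempty and has at most $q^j$ elements. We claim:

(a) If $C$ meets every edge of $H$, then $C^j$ meets every $j$-tree.

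(b) If $\varphi$ is unsatisfiable, every $T\subseteq V^j$ of density greater than $j\delta$ contains a $j$-tree.

Both statements are clear for $j=0$, and (a) follows at once by induction. For (b), consider the vertices $v$ whose section $\{x:(v,x)\in T\}$ has density greater than $(j-1)\delta$. These vertices form a set of density greater than $\delta$, which therefore contains an edge $f$. Apply induction to the sections at the vertices of $f$.

**The family.** For $v\in V$, a *$v$-fan* is a subset of $V^M$ obtained from an $(M-1)$-tree by inserting $v$ into every tuple, at the same position. Any of the $M$ positions is allowed.

Let $\mathcal E$ consist of all sets that can be produced as follows.

- Choose an edge $f$ of $H$, and partition it into possibly empty parts $f_1,\dots,f_Q$ of size at most $q/Q$.
- Choose a $v$-fan $A_v$ for each $v\in f$.
- For each $i$ and each $x\in\bigcup_{v\in f_i}A_v$, choose one point of $\pi_i^{-1}(x)$. Output the set of all chosen points.

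Such a set has at most $(q/Q)q^{M-1}=K$ points in each $P_i$, which proves property 1. It is specified by a constant number of choices, each from a polynomial range. So $\mathcal E$ can be listed in polynomial time.

**Property 2.** Let $C$ meet every edge of $H$ and have density at most $1/(q-2)$. Then $C_i=\pi_i^{-1}(C^M)$ has density at most $(q-2)^{-M}\le(1+\varepsilon)/(QK)$. Every edge $f$ contains some $v\in C$, and by (a) every $v$-fan for this $v$ meets $C^M$. Hence $\bigcup C_i$ meets every member of $\mathcal E$.

**Property 3.** The set $T_i'=\pi_i(T_i)$ has density at least $\varepsilon$. Let $Y_i$ be the set of vertices $v$ for which $T_i'$ contains a $v$-fan.

If $v\notin Y_i$, then by (b) the section of $T_i'$ obtained by fixing any one coordinate to $v$ has density at most $(M-1)\delta$. The tuples of $T_i'$ having some coordinate outside $Y_i$ therefore have density at most $M^2\delta\le\varepsilon/2$ in $V^M$. So $Y_i^M$ has density at least $\varepsilon/2$. By the choice of $M$, the set $Y_i$ has density greater than $1-\frac1{2Q}$.

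Consequently $\bigcap_iY_i$ has density at least $1/2\ge\delta$, and contains an edge $f$. Partition $f$ into parts $f_1,\dots,f_Q$ of size at most $q/Q$. For each $v\in f_i$ choose a $v$-fan inside $T_i'$, and choose the preimages inside $T_i$. The resulting member of $\mathcal E$ lies in $\bigcup T_i$. ∎

## 4. Proof of Theorem 3

We give this proof first because it is a simpler model for the proof of Theorem 1.

We may assume $\beta\ge2$. Since $\beta^Q<3\cdot2^{Q-1}$, there is a rational $\sigma\in(0,1)$ with
$$\beta\sigma<2\qquad\text{and}\qquad\beta<3\sigma^{Q-1}.$$
Choose an integer $s\ge2$ so large that $\varepsilon=1/s$ satisfies $\alpha(1+\varepsilon)^2/Q\le1-2\varepsilon$, and put $\mu=s+1$. Apply Lemma 5 with $K_0=2\mu^Q$ and $n_i=sQK\mu^iw$.

**The instance.** For $i\le Q$, level $i$ has radius $r_i=\sigma^{i-1}$ and budget
$$k_i=\mu^{i+1}w=(1+\varepsilon)n_i/(QK).$$
Write $k_{\le i}=k_1+\dots+k_i$, so that $k_{\le i}\le(1+\varepsilon)k_i$ for $i\le Q$. Add a level $Q+1$ with radius 0 and budget $|P|$.

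The points of the space are the elements of $P$, together with $Qk_{\le Q+1}$ *clients* for each $E\in\mathcal E$. Join each client of $E$ to each $v\in E\cap P_i$ by an edge of length $r_i$. Use the shortest-path metric of this bipartite graph, truncated at 3.

**Satisfiable case.** Balls of radius $r_i$ about the points of $C_i$, for $i\le Q$, cover all clients. The last level covers $P$. So $\lambda^*\le1$, and an $(\alpha,\beta)$-approximation yields a cover with radii $\beta r_i$ and cumulative budgets $\alpha k_{\le i}$.

**Unsatisfiable case.** Suppose such a cover exists. For each of its balls of level $i\le Q$, mark points of $P$ as follows.

- If the centre is $v\in P$, mark $v$.
- If the centre is a client of $E$, mark $E\cap P_j$ for all $j\ge i$.

Every radius is less than $3r_Q$, so a ball reaches only points at most two edges from its centre. Also $\beta r_i<2r_j$ for $j<i$. Hence, if a ball covers a client of $E'$ other than its own centre, then $E'$ contains a marked point.

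We have $\alpha k_{\le Q}\le2Q\mu^{Q+1}w\le\varepsilon n_1$. The number of marked points of $P_j$ is therefore at most
$$K\alpha k_{\le j}+\alpha k_{\le Q}\le\frac{\alpha(1+\varepsilon)^2}{Q}\,n_j+\varepsilon n_j\le(1-\varepsilon)n_j.$$
By Lemma 5, some $E'\in\mathcal E$ has no marked point. Each of its clients must then be the centre of a ball. But $E'$ has more clients than there are balls, a contradiction.

Thus an $(\alpha,\beta)$-approximation decides SAT. ∎

## 5. Proof of Theorem 1

Burning presents two further difficulties. The points of $P$ can no longer be covered by an unlimited supply of balls of radius 0. Also, in an unweighted graph, the vertices along all connecting paths must be covered. The next two lemmas handle these difficulties in turn.

The first is a form of Feige's theorem on maximum coverage [7] (see also [8]). The appendix proves the exact statement used here.

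**Lemma 6.** For every $0<\varepsilon<1$ there are an integer $D\ge1$ and a polynomial-time map from formulas $\varphi$ to triples $(\Omega,\mathcal A,m)$ with the following properties. Here $m$ is a positive integer, $|\Omega|\le Dm$, and $\mathcal A$ is an indexed family of subsets of $\Omega$ in which each element lies in at most $D$ sets.

- If $\varphi$ is satisfiable, some $m$ sets cover $\Omega$.
- Otherwise, for every $\ell\ge0$, any $\ell$ sets leave at least $(e^{-\ell/m}-\varepsilon)|\Omega|$ elements uncovered.

For a nonempty finite set $I$ and a positive integer $L$, let $\Delta(I,L)$ be the graph on
$$\Bigl\{z\in\mathbb Z_{\ge0}^I:\ \sum_{v\in I} z_v\le L\Bigr\}$$
in which $z$ and $z'$ are adjacent when $\|z-z'\|_\infty=1$. Its *apex* is the zero vector. Its *$v$-corner* is the vector with $z_v=L$.

**Lemma 7.** In $\Delta(I,L)$, the distance from $z$ to the $v$-corner is exactly $L-z_v$.

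*Proof.* A step changes $z_v$ by at most 1, which gives the lower bound. Conversely, while $z_v<L$, increase $z_v$ by 1 and decrease every other positive coordinate by 1. This step stays inside the graph, and after $L-z_v$ such steps we are at the $v$-corner. ∎

So a ball of radius $L$ at any corner covers the whole gadget, yet no vertex is substantially closer than $L$ to many corners.

### 5.1 The construction

Fix $\varepsilon=10^{-3}$ and a formula $\varphi$. Apply Lemma 6 to obtain $D$ and $(\Omega,\mathcal A,m)$. We may assume that every element of $\Omega$ lies in some set, since otherwise $\varphi$ is unsatisfiable.

Apply Lemma 5 to the same formula, with $Q=13$ and $K_0=10^{15}D$, to obtain $K$ and $w$. Put
$$h=5mw,\qquad X=2^{13}h,\qquad k=119X,\qquad L=116X,\qquad S=80X,$$
$$r_i=k-(2^i-1)h\quad(0\le i\le13),\qquad n_i=\tfrac{64}{5}\,2^{i-1}Kh\quad(1\le i\le13).$$
Note that $r_0=k$ and $r_{13}=118X+h$. Each $n_i$ is a multiple of $w$, so Lemma 5 supplies a family $\mathcal E$ on $P=P_1\cup\dots\cup P_{13}$. We call the points of $P$ *sites*, and write $r(v)=r_i$ for $v\in P_i$.

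Let $(\Omega^*,\mathcal A^*)$ be the disjoint union of $35X/m$ copies of $(\Omega,\mathcal A)$. Choose a map $\psi:P\to\Omega^*$ that distributes each $P_i$ as evenly as possible.

The graph $G$ has a vertex for each member of $P\cup\mathcal A^*$. These vertices are the *terminals*. The graph is the union of the following *blocks*, which are disjoint except at terminals.

- **Main blocks.** For each $E\in\mathcal E$, take a copy of $\Delta(E,L)$, with apex $o_E$. For each $v\in E$, join its $v$-corner to the site $v$ by a path of length $r(v)-L$. We call this path a *stem*. Its length is between $2X$ and $3X$.
- **Auxiliary blocks.** For each site $v$, take a copy of $\Delta(\{a\in\mathcal A^*:\psi(v)\in a\},S)$. Identify its apex with $v$, and each $a$-corner with the terminal $a$.
- **The hub block.** Take one new vertex, the *hub*, and join it to each $a\in\mathcal A^*$ by a path of length $S$.

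The graph $G$ is connected and unweighted. The simplices have dimension at most $\max\{13K,D\}$, a constant, so $G$ is constructed in polynomial time.

We show that $b(G)\le k$ if $\varphi$ is satisfiable, and that $b(G)>2k+h$ otherwise. Since $h/k=1/974848>10^{-6}$, this proves Theorem 1.

The constants are chosen to defeat the method of Section 2. Each of the 13 classes contributes about $1/4$ to $\Phi$. The auxiliary blocks allow thinning only by a factor of about $e^{-8/7}$, and $\frac{13}4e^{-8/7}>1$.

### 5.2 The satisfiable case

Lemma 5 gives sets $C_i$ with
$$|C_i|\le\frac{1.001\,n_i}{13K}\le2^{i-1}h=r_{i-1}-r_i.$$
Give the sites of $C_i$ distinct integer radii in $[r_i,r_{i-1})$. Every $E\in\mathcal E$ contains a chosen site $v$. By Lemma 7, the ball at $v$ covers the copy of $\Delta(E,L)$.

Next, $\Omega^*$ is covered by $35X$ sets of $\mathcal A^*$. Give these terminals distinct integer radii in $[83X,118X)$. For each site $v$, one of the chosen sets contains $\psi(v)$. Its ball has radius at least $S+3X$, so it covers the auxiliary block of $v$ and every stem at $v$.

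Finally, a ball of radius $S=80X$ at the hub covers the hub block. All the radii used are distinct and less than $k$. Hence $b(G)\le k$.

### 5.3 The unsatisfiable case

Suppose that $G$ is covered by balls with distinct integer radii less than $2k+h=238X+h$.

Say that a ball $B(z,\rho)$ *reaches* a site $v$ if $d(z,v)+r(v)\le\rho$. Mark every site reached by a ball of the cover. In addition, for each ball centred at a non-terminal vertex of the main block of some $E$, mark one arbitrary site of $E$.

**Claim 1.** Every $E\in\mathcal E$ contains a marked site.

*Proof.* Take a ball $B(z,\rho)$ of the cover containing $o_E$, and a shortest path from $z$ to $o_E$. If the path contains no terminal, then $z$ is a non-terminal vertex of the main block of $E$, and the additional mark suffices.

Otherwise, the last terminal on the path is a site $v\in E$. The rest of the path lies in the main block of $E$, so it has length at least $r(v)$ by Lemma 7. Thus the ball reaches $v$. ∎

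**Claim 2.** If a ball $B(z,\rho)$ of the cover reaches $v$, then one of the following holds.

(i) Some shortest path from $z$ to $v$ contains no terminal other than $v$.

(ii) We have $\rho\ge198X+h$, and $\psi(v)\in a$ for some $a\in\mathcal A^*$ with $d(z,a)<S/2$.

*Proof.* We have $d(z,v)\le\rho-r_{13}<120X=3S/2$. By Lemma 7, a path inside one block between two distinct terminals has length

- at least $2r_{13}-L>120X$ in a main block,
- at least $S$ in an auxiliary block,
- $2S$ in the hub block.

So if (i) fails, a shortest path from $z$ to $v$ contains exactly two terminals, and they are joined inside an auxiliary block. This must be the auxiliary block of $v$. The first terminal is therefore a set $a$ containing $\psi(v)$. It follows that $d(z,a)<3S/2-S=S/2$ and $\rho\ge S+r_{13}=198X+h$. ∎

Fix $i$. We count the marked sites of $P_i$, using $n_i\ge10^{16}Dh$.

**Marks of type (i), and the additional marks.** A ball has at most one site of type (i), unless its centre $z$ is a non-terminal vertex of the main block of some $E$. In that case all its sites of type (i) lie in $E$, and the corresponding paths lie in that block.

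Call $v\in E$ *near* if its distance from $z$ inside the block is less than $r(v)-h$. If $z$ lies in the simplex, this distance is $r(v)-z_v$. A near site then has $z_v>h$, so at most $L/h$ sites are near. If $z$ lies inside a stem, only the site of that stem can be near.

Thus each ball accounts for at most $L/h+1$ marks of the following kinds: its near sites, its additional mark, or its single site of type (i). Over all balls, the number of these marks is at most
$$(2k+h)(L/h+1)<2\cdot10^{12}h\le\varepsilon n_i.$$

Every other mark of type (i) in $P_i$ is a site that is not near. It therefore comes from a ball with $\rho\ge2r_i-h$. The number of such balls is at most
$$(2k+h)-(2r_i-h)=2^{i+1}h.$$
Each of them makes at most $|E\cap P_i|\le K$ such marks. Together they contribute at most
$$2^{i+1}Kh=\tfrac5{16}\,n_i.$$

**Marks of type (ii).** At most $40X$ balls have radius at least $198X+h$. Distinct terminals are at distance at least $S$, so each ball has at most one $a\in\mathcal A^*$ with $d(z,a)<S/2$. Hence $\psi$ maps all sites of type (ii) into a union of at most $40X$ sets of $\mathcal A^*$.

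On average, each of the $35X/m$ copies of $(\Omega,\mathcal A)$ contains at most $8m/7$ of these sets. By Lemma 6 and the convexity of the exponential, at least $(e^{-8/7}-\varepsilon)|\Omega^*|$ elements lie outside their union.

Each element has at least $n_i/|\Omega^*|-1$ preimages in $P_i$. Also $|\Omega^*|\le35DX\le\varepsilon n_i$. So at least $(e^{-8/7}-2\varepsilon)n_i$ sites of $P_i$ receive no mark of type (ii).

**Conclusion.** For every $i$, the unmarked sites of $P_i$ have density at least
$$e^{-8/7}-\tfrac5{16}-3\varepsilon>0.3189-0.3125-0.003>\varepsilon.$$
By Lemma 5, some $E\in\mathcal E$ has no marked site. This contradicts Claim 1. Hence $b(G)>2k+h$, and Theorem 1 follows. ∎

## Appendix. Proof of Lemma 6

This is Feige's partition-system argument [7]. We use the standard hardness of Label Cover, which follows from the PCP theorem [1], its regular bounded-occurrence form [7], and parallel repetition [14].

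**Theorem B.** For every $\gamma>0$, a formula $\varphi$ can be mapped in polynomial time to a biregular bipartite graph with sides $U$ and $Z$, alphabets $\Sigma_U$ and $\Sigma_Z$, and a map $\pi_{uz}:\Sigma_U\to\Sigma_Z$ for each edge $uz$. The degrees are positive, and the degrees and alphabet sizes are bounded in terms of $\gamma$. A labelling *satisfies* $uz$ if $\pi_{uz}$ sends the label of $u$ to the label of $z$. If $\varphi$ is satisfiable, some labelling satisfies every edge. Otherwise, no labelling satisfies more than a $\gamma$ fraction of the edges.

Put $\lambda_0=\ln(1/\varepsilon)$. Choose an integer $p\ge2$ such that $(1-1/p)^{p\lambda}\ge e^{-\lambda}-\varepsilon/3$ for all $\lambda\in[0,\lambda_0]$. Put $J=\lceil3p\lambda_0/\varepsilon\rceil$, and apply Theorem B with $\gamma=\varepsilon/(3p^2J^2)$.

Let $\Omega$ consist of all tuples $(z,u_1,\dots,u_p,f)$, where $z\in Z$, each $u_j$ is a neighbour of $z$, and $f:\Sigma_Z\to\{1,\dots,p\}$. There is one set for each $(u,\sigma)\in U\times\Sigma_U$. It contains the tuple if, for some $j$, we have $u_j=u$ and $f(\pi_{uz}(\sigma))=j$. Put $m=|U|$. Both $|\Omega|/m$ and the number of sets containing any element are bounded by a constant $D$.

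A labelling that satisfies every edge selects $m$ sets. They cover every tuple, as one sees by taking $j$ to be the value of $f$ at the label of $z$.

Now let $\varphi$ be unsatisfiable, and choose $\ell=\lambda m$ sets. We may assume $\lambda\le\lambda_0$, as the claim is otherwise trivial. The chosen sets define lists $\Lambda_u\subseteq\Sigma_U$ of average size $\lambda$.

Pick a uniformly random element of $\Omega$. By biregularity, each $u_j$ is uniform on $U$, so $s=\sum_j|\Lambda_{u_j}|$ has mean $p\lambda$. Say that there is a *collision* if the $p$ sets $\pi_{u_jz}(\Lambda_{u_j})$ are not pairwise disjoint. Given $(z,u_1,\dots,u_p)$ with no collision, the probability over $f$ that the element is uncovered is at least $(1-1/p)^s$. By Jensen's inequality, the uncovered fraction is at least
$$(1-1/p)^{p\lambda}-\Pr[\text{collision}].$$

Let $\xi$ be the probability that $\Lambda_{u_1}$ and $\Lambda_{u_2}$ both have size at most $J$ and have intersecting projections. Label each $u$ by a uniformly random member of its list. Independently, label each $z$ by projecting a uniformly random member of the list of a uniformly random neighbour. Use arbitrary labels when a list is empty. This labelling satisfies an expected fraction of at least $\xi/J^2$ of the edges, so $\xi\le J^2\gamma$.

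Markov's inequality and a union bound now give
$$\Pr[\text{collision}]\le p\lambda_0/J+p^2J^2\gamma\le2\varepsilon/3.$$
The uncovered fraction is therefore at least $e^{-\lambda}-\varepsilon$. ∎
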